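\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\les}{\preccurlyeq}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\card}{\operatorname{card}}
\newcommand{\SL}{\mathrm{SL}_n(\R)}
\newcommand{\ASL}{\mathrm{ASL}_n(\R)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Khintchine-type theorems by dilation]{Khintchine-type theorems for
subhomogeneous functions: a short proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock and Skenderi determined when a generic element $f\circ g$ in the orbit
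of a subhomogeneous function $f$ satisfies $|f(g\vv)|\le\psi(\|\vv\|)$ for
infinitely many $\vv\in\Z^n$, and gave a sufficient condition for uniform
approximation. We give a short proof of both theorems, for all the groups that
they consider. It rests on one observation: up to a bounded set, the region in
which lattice points must be counted lies between two dilates of a region that
does not depend on $g$. The proof needs no regularity assumption on $\psi$ for
either theorem, and it gives an asymptotic formula for the number of solutions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Margulis' solution of the Oppenheim--Davenport Conjecture \cite{Mar}, a
nondegenerate indefinite quadratic form in $n\ge3$ variables that is not
proportional to a rational form takes arbitrarily small nonzero values on $\Z^n$.
For generic forms one can say how small these values are in terms of the size of
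the integer vector. This was done by Ghosh, Gorodnik and Nevo \cite{GGN} using
ergodic theorems, and by Athreya--Margulis \cite{AM2} and Kelmer--Yu \cite{KY2}
using the moment formulas of Siegel and Rogers. Kleinbock and Skenderi \cite{KS}
then obtained a Khintchine-type theorem for a much larger class of functions.
The purpose of this paper is to simplify their proof.

We begin with the terminology. Throughout, $n\ge2$ and $\ell\ge1$ are integers and
$m$ is Lebesgue measure. On $\R^\ell$, both the absolute value $|\cdot|$ and the
order $\les$ are taken coordinatewise.

\begin{defn}\label{basic}
Let $f:\R^n\to\R^\ell$ be Borel, let $\psi:\R_{\ge0}\to(\R_{>0})^\ell$, let $\nu$
be a norm on $\R^n$, and let $\PP\subseteq\Z^n$.
\begin{itemize}
\item We put
\begin{align*}
A_\nu&:=\{\xx\in\R^n:|f(\xx)|\les\psi(\nu(\xx))\},\\
B_\nu(T)&:=\{\xx\in\R^n:|f(\xx)|\les\psi(T),\ \nu(\xx)\le T\}.
\end{align*}
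\item $f$ is \textsl{$(\psi,\nu,\PP)$-approximable} if $A_\nu\cap\PP$ is
infinite, and \textsl{uniformly} so if $B_\nu(T)\cap\PP\ne\varnothing$ for all
large $T$. We omit $\PP$ when it equals $\Z^n_{\ne0}:=\Z^n\ssm\{\mathbf0\}$.
\item $f$ is \textsl{subhomogeneous} if there is $d>0$ with
$|f(t\xx)|\les t^d|f(\xx)|$ for all $\xx$ and all $t\in(0,1)$. It is
\textsl{radially monotone} if this holds with $d=0$.
\item $\psi$ is \textsl{nonincreasing} if each of its components is. It is
\textsl{regular} if there are $a>1$ and $b>0$ with $b\psi(z)\les\psi(az)$ for all
$z>0$.
\end{itemize}
\end{defn}

Every subhomogeneous function is radially monotone. The following theorem is
therefore a strengthening of \cite[Theorem 1.3]{KS}, where $f$ is subhomogeneous
and $\psi$ is also required to be regular.

\begin{thm}\label{special}
Let $f$ be radially monotone, let $\psi$ be nonincreasing, and let $\eta$ and
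$\nu$ be norms on $\R^n$.
\begin{itemize}
\item[\rm(i)] If $m(A_\eta)$ is finite \textup(resp., infinite\textup), then
$f\circ g$ is $(\psi,\nu)$-approximable for almost no \textup(resp., almost
every\textup) $g\in\SL$.
\item[\rm(ii)] If $\sum_{k\ge1}m\big(B_\eta(2^k)\big)^{-1}<\infty$, then
$f\circ g$ is uniformly $(\psi,\nu)$-approximable for almost every $g\in\SL$.
\end{itemize}
\end{thm}

The main results of \cite{KS} are Theorems 3.4 and 3.8 of that paper. They
concern any closed subgroup $G$ of $\ASL=\SL\ltimes\R^n$ that satisfies two
moment axioms, and the first includes upper and lower bounds for the number of
solutions. We prove them in full: the first is contained in Theorem
\ref{asymptotic} and Corollary \ref{bounds}, and the second in Theorem
\ref{uniform}.

Here is the idea. The substitution $\xx=g\vv$ turns the problem into one of
counting the points of a random lattice in the region
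$|f(\xx)|\les\psi(\nu(g^{-1}\xx))$. The difficulty is that this region moves with
the lattice. In \cite{KS}, regularity is used to convert the change in the
argument of $\psi$ into a constant factor in front of $\psi$. Three lemmas
\cite[Lemmata 3.1, 3.2 and 3.5]{KS} control the effects of such factors, of
translations and of changes of norm, and the resulting constants are followed
over compact subsets of $G$. The sequel \cite{KS2} builds on the same lemmas and
also assumes regularity.

We leave $\psi$ alone and move the point instead. Pulling $\xx$ towards the origin
decreases $|f|$ and increases $\psi$, so a dilation absorbs any bounded distortion
of the norm (Lemma \ref{dilation}). The moment axioms apply to a dilate just as
well as to the original set, and its volume is known exactly. Countably many
dilates serve all $g$ at once, so the zero--full laws need no compact sets and no
bookkeeping of constants. Dilation factors close to $1$ give an asymptotic
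formula. In this way the proof also settles the two questions of
\cite[\S5.2]{KS}, on regularity and on counting.

Several ingredients are not new. Lemma \ref{counting} is the standard
Borel--Cantelli argument that goes back to Schmidt \cite{Sch}, in the form given
in \cite[Theorem 2.9]{KS}; we include its proof. Replacing a ball that depends on
$g$ by a nearby fixed ball is an idea of \cite{AM2, KY2}. Dilations occur already
in \cite[Lemmata 3.1 and 3.5]{KS}, where they serve to compare volumes. What we
add is their use in place of regularity, with the lattice points counted in the
dilates themselves. The general theorems are proved from their hypotheses without
quoting any result. To deduce Theorem \ref{special} we quote, as \cite{KS} does,
the known mean and variance estimates for $\SL$.

In \S\ref{lattices} we state the axioms and prove the counting lemma. The main
results are proved in \S\ref{laws}. An example in \S\ref{example} shows that the
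main term of our asymptotic formula has to depend on $g$, and \S\ref{remarks}
contains some remarks.

\section{Counting points of generic lattices}\label{lattices}

Let $G$ be a closed subgroup of $\ASL$ in which
$\Gamma:=\{g\in G:g\Z^n=\Z^n\}$ is a lattice, and let $\mu$ be the invariant
probability measure on $X:=G/\Gamma$. Let $\PP\subseteq\Z^n$ be
$\Gamma$-invariant. For a Borel set $E\subseteq\R^n$, the quantity
$\card(g\PP\cap E)$ is a measurable function of $g\Gamma\in X$. The preimage in
$G$ of a $\mu$-null set is Haar null, so we simply say ``for almost every $g$''.

\begin{defn}[{cf.\ \cite[Definition 2.1]{KS}}]\label{axioms}
The group $G$ is of \textsl{$\PP$-Siegel type} if there is $c>0$ such that
\begin{equation}\label{S}
\int_X\card(g\PP\cap E)\,d\mu=c\,m(E)
\end{equation}
for all bounded Borel sets $E$. Given $r>1$, such a group is of
\textsl{$(\PP,r)$-Rogers type} if there is $M>0$ such that
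\begin{equation}\label{R}
\int_X\big|\card(g\PP\cap E)-c\,m(E)\big|^r\,d\mu\le M\,m(E)
\end{equation}
for all bounded Borel sets $E$ of sufficiently large measure.
\end{defn}

In \cite{KS}, \eqref{R} is required for sets of any positive measure, so every
group considered there is covered here. For $G=\SL$ the following facts are
known; they are used only to deduce Theorem \ref{special} and in
\S\ref{example}. Write $\Z^n_{\rm pr}$ for the set of primitive integer vectors.

\begin{thm}\label{classical}
Let $G=\SL$ with $n\ge2$.
\begin{itemize}
\item[\rm(i)] \textup(Siegel \cite{Sie}.\textup) Formula \eqref{S} holds for
$\PP=\Z^n_{\ne0}$ with $c=1$, and for $\PP=\Z^n_{\rm pr}$ with $c=1/\zeta(n)$.
\item[\rm(ii)] \textup(Rogers \cite{Rog} for $n\ge3$, see \cite[(0.2)]{KY1};
Athreya--Margulis \cite[\S4.2]{AM1} for $n=2$.\textup) Inequality \eqref{R} holds
for $\PP=\Z^n_{\rm pr}$ with $r=2$.
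\end{itemize}
\end{thm}

We return to a general $G$.

\begin{lem}\label{counting}
Let $G$ be of $\PP$-Siegel type. In {\rm(ii)} and {\rm(iii)}, let it also be of
$(\PP,r)$-Rogers type. Each of the following conclusions holds for almost every
$g\in G$.
\begin{itemize}
\item[\rm(i)] If $E$ is Borel and $m(E)<\infty$, then $g\PP\cap E$ is finite.
\item[\rm(ii)] If $F_1,F_2,\dots$ are bounded Borel sets with
$\sum_km(F_k)^{1-r}<\infty$, then $\card(g\PP\cap F_k)\sim c\,m(F_k)$ as
$k\to\infty$.
\item[\rm(iii)] If $(E_T)_{T>0}$ is an increasing family of bounded Borel sets
and $m(E_T)$ is a continuous unbounded function of $T$, then
$\card(g\PP\cap E_T)\sim c\,m(E_T)$ as $T\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By monotone convergence \eqref{S} holds for $E$, so $\card(g\PP\cap E)$ is
integrable.

(ii) Since $m(F_k)\to\infty$, \eqref{R} gives, for a suitable $k_0$,
\[
\int_X\sum_{k\ge k_0}\left|\frac{\card(g\PP\cap F_k)}{m(F_k)}-c\right|^r d\mu
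\le M\sum_{k\ge k_0}m(F_k)^{1-r}<\infty .
\]
The series under the integral sign thus converges almost everywhere, and its
terms tend to $0$.

(iii) For large $k$ choose $T_k$ with $m(E_{T_k})=k^{2/(r-1)}$, and apply (ii) to
the sets $E_{T_k}$. This suffices because
$E_{T_k}\subseteq E_T\subseteq E_{T_{k+1}}$ for $T\in[T_k,T_{k+1}]$, while
$m(E_{T_{k+1}})\sim m(E_{T_k})$.
\end{proof}

\section{Zero--full laws by dilation}\label{laws}

In this section $G$ and $\PP$ are as in \S\ref{lattices}, the function $f$ is
radially monotone, and $\eta$ is a norm on $\R^n$. For a continuous function
$\rho:\R^n\to\R_{\ge0}$ and $T\in(0,\infty]$, put
\[
A_\rho(T):=\{\xx\in\R^n:|f(\xx)|\les\psi(\rho(\xx)),\ \rho(\xx)\le T\},
\qquad A_\rho:=A_\rho(\infty).
\]

\begin{lem}\label{dilation}
Let $\psi$ be nonincreasing and let $\lambda\ge1$. Suppose that
$\lambda^{-1}\eta\le\rho\le\lambda\eta$ outside a set $Z\subseteq\R^n$. Then, for
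every $T\in(0,\infty]$,
\[
\big(\lambda^{-1}A_\eta(T)\big)\ssm Z\ \subseteq\ A_\rho(T)\ssm Z\ \subseteq\
\lambda A_\eta(T).
\]
\end{lem}

\begin{proof}
For $\xx\notin Z$ we have
\[
|f(\lambda\xx)|\succcurlyeq|f(\xx)|\succcurlyeq|f(\lambda^{-1}\xx)|
\quad\text{and}\quad
\eta(\lambda\xx)\ge\rho(\xx)\ge\eta(\lambda^{-1}\xx).
\]
As $\psi$ is nonincreasing, each of the conditions $\lambda\xx\in A_\eta(T)$,
$\xx\in A_\rho(T)$, $\lambda^{-1}\xx\in A_\eta(T)$ implies the next.
\end{proof}

We apply this to $\nu_g(\xx):=\nu(g^{-1}\xx)$, where $\nu$ is a norm and
$g\in G$. If $h$ is the linear part of $g^{-1}$, then $\nu_g-\nu\circ h$ is
bounded, so
\begin{equation}\label{linear}
\nu_g(\xx)\sim\nu(h\xx)\quad\text{as }\xx\to\infty .
\end{equation}
Consider the system
\[
|f(g\vv)|\les\psi(\nu(\vv)),\qquad\nu(\vv)\le T .
\]
It says precisely that $g\vv\in A_{\nu_g}(T)$. Hence the number of its solutions
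in $\PP$ and the volume of the set of its solutions in $\R^n$ are, respectively,
\[
N_g(T):=\card\big(g\PP\cap A_{\nu_g}(T)\big)\quad\text{and}\quad
V_g(T):=m\big(A_{\nu_g}(T)\big).
\]

\begin{thm}\label{asymptotic}
Let $G$ be of $\PP$-Siegel type, let $\psi$ be nonincreasing, and let $\nu$ be a
norm on $\R^n$.
\begin{itemize}
\item[\rm(i)] If $m(A_\eta)<\infty$, then for almost every $g\in G$ the function
$f\circ g$ is not $(\psi,\nu,\PP)$-approximable.
\item[\rm(ii)] If $m(A_\eta)=\infty$ and $G$ is of $(\PP,r)$-Rogers type for some
$r>1$, then for almost every $g\in G$
\[
N_g(T)\sim c\,V_g(T)\to\infty\quad\text{as }T\to\infty .
\]
In particular, $f\circ g$ is $(\psi,\nu,\PP)$-approximable.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{counting}(i), for almost every $g$ all the sets
$g\PP\cap jA_\eta$ with $j\in\Z_{\ge1}$ are finite. Fix such a $g$. By
\eqref{linear} there is a $j$ with $j^{-1}\eta\le\nu_g\le j\eta$ outside a bounded
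set $Z$. Lemma \ref{dilation} gives $A_{\nu_g}\subseteq Z\cup jA_\eta$, so
$g\PP\cap A_{\nu_g}$ is finite.

(ii) Let $\NN$ be the countable set of norms whose unit balls are polytopes with
rational vertices. Any norm can be approximated by members of $\NN$ to within a
factor arbitrarily close to $1$. For $\sigma\in\NN$ the function
$T\mapsto m(A_\sigma(T))$ is continuous, because spheres are null. It is
unbounded, because $A_\sigma$ contains a dilate of $A_\eta$ by Lemma
\ref{dilation}. Hence, by Lemma \ref{counting}(iii), almost every $g$ satisfies
\begin{equation}\label{dilates}
\card\big(g\PP\cap sA_\sigma(T)\big)\sim c\,s^n\,m\big(A_\sigma(T)\big)
\quad\text{for all }\sigma\in\NN,\ s\in\Q_{>0}.
\end{equation}

Fix such a $g$ and a rational $\lambda>1$. By \eqref{linear} there is
$\sigma\in\NN$ with $\lambda^{-1}\sigma\le\nu_g\le\lambda\sigma$ outside a bounded
set. By Lemma \ref{dilation}, $A_{\nu_g}(T)$ lies between
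$\lambda^{-1}A_\sigma(T)$ and $\lambda A_\sigma(T)$, apart from that bounded set,
which does not depend on $T$. Using \eqref{dilates} with $s=\lambda^{\pm1}$, we
see that both $N_g(T)/c$ and $V_g(T)$ lie between
\[
\big(\lambda^{-n}-o(1)\big)\,m\big(A_\sigma(T)\big)\quad\text{and}\quad
\big(\lambda^{n}+o(1)\big)\,m\big(A_\sigma(T)\big).
\]
So both tend to infinity, and every limit point of their ratio belongs to
$[\lambda^{-2n},\lambda^{2n}]$. Now let $\lambda\to1$.
\end{proof}

The counting bounds of \cite[Theorem 3.4(ii)]{KS} are expressed through the
volumes
\[
W_s(T):=m\big(\{\xx\in\R^n:|f(\xx)|\les s\psi(\nu(\xx)),\ \nu(\xx)\le T\}\big),
\qquad s>0 .
\]
To recover them it only remains to compare these volumes with $V_g$. This is the
one place where we use regularity or a compact set.

\begin{cor}\label{bounds}
In Theorem {\rm\ref{asymptotic}(ii)}, suppose also that $f$ is subhomogeneous and
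$\psi$ is regular. Then for every compact $K\subseteq G$ there are $D,J\ge1$ such
that, for almost every $g\in K$,
\[
\limsup_{T\to\infty}\frac{N_g(T)}{W_J(DT)}\le c
\qquad\text{and}\qquad
\liminf_{T\to\infty}\frac{N_g(DT)}{W_{1/J}(T)}\ge c .
\]
\end{cor}

\begin{proof}
Let $a,b,d$ be as in Definition \ref{basic}; necessarily $b\le1$. Choose
$i\in\Z_{\ge1}$ so that $D:=a^i$ exceeds the $\nu$-operator norms of the linear
parts of all elements of $K\cup K^{-1}$, and put $J:=b^{-i}$. Then
$\psi(z)\les J\psi(Dz)$ for $z>0$. For $g\in K$ and all large $\xx$, each of the
numbers $\nu(\xx)$, $\nu_g(\xx)$ is at most $D$ times the other. So each of
$\psi(\nu(\xx))$, $\psi(\nu_g(\xx))$ is at most $J$ times the other, and
\[
V_g(T)\le W_J(DT)+O(1),\qquad W_{1/J}(T)\le V_g(DT)+O(1).
\]
The set defining $W_{1/J}(T)$ contains $J^{-1/d}A_\nu(T)$, and $m(A_\nu)=\infty$
by Lemma \ref{dilation}. Thus $W_J(T)\ge W_{1/J}(T)\to\infty$, and the claim
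follows from $N_g\sim c\,V_g$.
\end{proof}

Discarding $\vv=\mathbf0$ changes $N_g$ by at most $1$. Corollary \ref{bounds}
therefore gives the inequalities (3.1) and (3.2) of \cite{KS}, in which $f$ stands
for $|f|$, with $D_K=D$, $J_K=J$ and $E_K=0$. In \cite{KS} the value $E_K=0$ is
obtained only for $K\subseteq\SL$.

We turn to uniform approximation, where a dilation absorbs both the change of
norm and the gaps in the sequence of scales.

\begin{thm}\label{uniform}
Let $G$ be of $\PP$-Siegel type and of $(\PP,r)$-Rogers type with $r>1$. Let
$\psi:\R_{\ge0}\to(\R_{>0})^\ell$ be arbitrary, and let $\nu$ be a norm on $\R^n$.
Suppose that $0<t_1<t_2<\cdots$ tends to infinity and that
\[
\sum_{k\ge1}m\big(B_\eta(t_k)\big)^{1-r}<\infty .
\]
Then the following hold for almost every $g\in G$.
\begin{itemize}
\item[\rm(i)] For all large $k$ there is $\vv\in\PP$ with
$|f(g\vv)|\les\psi(t_k)$ and $\nu(\vv)\le t_k$.
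\item[\rm(ii)] If $\psi$ is nonincreasing and the ratios $t_{k+1}/t_k$ are
bounded, then $f\circ g$ is uniformly $(\psi,\nu,\PP)$-approximable.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{counting}(ii), almost every $g$ has the following property: for
each $j\in\Z_{\ge1}$, the set $g\PP$ meets $j^{-1}B_\eta(t_k)$ for all large $k$.
Fix such a $g$ and a number $L\ge1$. Choose $C$ with $\nu_g\le C(\eta+1)$, and an
integer $j\ge2CL$. For all large $k$ there is $\vv\in\PP$ with
$j\cdot g\vv\in B_\eta(t_k)$, and then
\[
|f(g\vv)|\les|f(j\cdot g\vv)|\les\psi(t_k),\qquad
\nu(\vv)\le C(t_k/j+1)\le t_k/L .
\]
Taking $L=1$ proves (i). For (ii), take $L=\sup_k t_{k+1}/t_k$. If
$T\in[t_{k-1},t_k]$, the same $\vv$ satisfies $\nu(\vv)\le t_{k-1}\le T$ and
$|f(g\vv)|\les\psi(t_k)\les\psi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
By Theorem \ref{classical}, we may apply Theorem \ref{asymptotic}(i) with
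$\PP=\Z^n_{\ne0}$, which gives the finite case of (i). The other assertions only
claim that solutions exist, so it is enough to find primitive ones. They follow
from Theorems \ref{asymptotic}(ii) and \ref{uniform}(ii) with
$\PP=\Z^n_{\rm pr}$, $r=2$ and $t_k=2^k$.
\end{proof}

\section{An example and a volume calculation}\label{example}

It is asked in \cite[\S5.2]{KS} whether, in the infinite measure case,
$N_g(T)/W_1(T)$ has a limit for almost every $g$. Theorem \ref{asymptotic}(ii)
reduces this to the same question for $V_g(T)/W_1(T)$. The answer is no in
general.

Let $G=\mathrm{SL}_2(\R)$, $\PP=\Z^2_{\rm pr}$ and $\psi\equiv1$, and let $\nu$ be
the maximum norm. Put
\[
f(x_1,x_2):=\frac{x_1}{w(|x_2|)},\qquad\text{where }w(y):=3+\sin\log y
\text{ for }y>0\text{ and }w(0):=3.
\]
Since $|yw'(y)/w(y)|\le1/2$, we have $w(ty)\ge t^{1/2}w(y)$ for $t\in(0,1)$. So
$f$ is subhomogeneous with $d=1/2$. On the set $\{|f|\le1\}$ the coordinate $x_1$
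is bounded, whence $\nu_g(\xx)=\kappa|x_2|+O(1)$ with
$\kappa:=\nu\big(g^{-1}(0,1)\big)$. Writing $p(u):=3+\frac12(\sin u-\cos u)$, we
obtain
\[
V_g(T)=4\int_0^{T/\kappa}w(y)\,dy+O(1)
=\frac{4T}{\kappa}\,p(\log T-\log\kappa)+O(1).
\]
The volume $W_1(T)$ is the case of the identity matrix, for which $\kappa=1$.
Hence, for almost every $g$,
\[
\frac{N_g(T)}{W_1(T)}
=\frac{p(\log T-\log\kappa)}{\zeta(2)\,\kappa\,p(\log T)}+o(1).
\]
The main term is periodic in $\log T$, and it is constant only if
$\log\kappa\in2\pi\Z$. That condition defines a null subset of $G$, so the limit
fails to exist for almost every $g$.

\section{Concluding remarks}\label{remarks}

\subsection{Integral tests}
The volume formulas in part (i) of \cite[Corollaries 4.1--4.3]{KS} are valid for
any nonincreasing $\psi$, as is noted there. By Theorem \ref{asymptotic}, the
integral tests in part (ii) of those corollaries also hold without regularity.

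\subsection{The exceptional set}
In the proofs of Theorems \ref{asymptotic} and \ref{uniform}, the conull set of
elements $g$ is chosen without reference to $\nu$. All their conclusions,
including the asymptotic formula, therefore hold for all norms simultaneously.

\subsection{Inhomogeneous approximation}
A shifted function $f-\xi$ is usually not radially monotone, so Lemma
\ref{dilation} does not apply to it. The inhomogeneous results of \cite{KS2} are
not covered by the argument given here.

\end{document}
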